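\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cent}{C}
\DeclareMathOperator{\HH}{H}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title[A short proof of the nilpotently Jordan property]{A short proof that
finite groups of birational automorphisms are `almost' nilpotent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a variety of dimension $d$ in characteristic zero. By a theorem of
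A.~Guld, each finite subgroup of $\Bir(X)$ has a nilpotent subgroup of class at
most $d$ whose index is bounded in terms of $X$. We give a short proof by taking
determinants of commutators. It uses neither the fixed point theorem nor the
Jordan property for rationally connected varieties, and it needs no bound on the
number of generators of finite subgroups of $\Bir(X)$. Taking the same
determinants on cohomology lowers the class to two.
\end{abstract}

\maketitle

\section{Introduction}

\begin{defn}
Let $c\geq 0$ be an integer. A group is \emph{nilpotently Jordan of class at
most $c$} if there is a constant $J$ such that each of its finite subgroups has
a nilpotent subgroup of class at most $c$ and index at most $J$. For $c=1$ the
group is simply called \emph{Jordan}.
\end{defn}

Our aim is a simple proof of the following result.

\begin{thm}[Guld \cite{Gu19}]
\label{main}
If $X$ is a variety of dimension $d$ over a field of characteristic zero, then
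$\Bir(X)$ is nilpotently Jordan of class at most $d$.
\end{thm}

With one more lemma, the method also gives the later refinement of this theorem.

\begin{thm}[Guld \cite{Gu20}]
\label{two}
If $X$ is a variety over a field of characteristic zero, then $\Bir(X)$ is
nilpotently Jordan of class at most two.
\end{thm}

\begin{rem}
\label{C}
As in \cite{Gu19} and \cite{Gu20}, a standard argument reduces both statements
to complex varieties. Let $k$ be the ground field. The algebraic closure $k'$ of
$k$ in $k(X)$ is finite over $k$, so the elements fixing $k'$ pointwise form a
subgroup of finite index in $\Bir(X)$. Replacing $k$ by $k'$, and $X$ by an open
subset, we may assume that $X$ is geometrically integral. Write
$X=X_0\otimes_{k_0}k$, where $k_0$ is finitely generated over $\mathbb{Q}$, and
embed $k_0$ into $\CC$. A finite subgroup of $\Bir(X)$ is defined over a
finitely generated extension of $k_0$, and the embedding extends to this field.
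Thus all finite subgroups of $\Bir(X)$ embed into the single group
$\Bir(X_0\otimes_{k_0}\CC)$.
\end{rem}

Let us recall the background. The term Jordan group is due to V.~L.~Popov
(\cite{Po11}). J.-P.~Serre proved that $\Bir(\mathbb{P}^2)$ is Jordan
(\cite{Se09}). Yu.~G.~Zarhin showed that $\Bir(E\times\mathbb{P}^1)$ is not
Jordan for a complex elliptic curve $E$ (\cite{Za14}), so the class in
Theorem~\ref{two} cannot be lowered. Yu.~Prokhorov and C.~Shramov proved the
Jordan property for non-uniruled varieties (\cite{PS14}) and for rationally
connected varieties (\cite{PS16}). They deduced the second result from a fixed
point theorem. Its proof combines the boundedness of Fano varieties, established
by C.~Birkar (\cite{Bi21}), with a method of C.~D.~Hacon and J.~McKernan
(\cite{HM07}) for lifting rationally connected subvarieties through the Minimal
Model Program (MMP). There are parallel results for manifolds. The
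diffeomorphism group of $T^2\times S^2$ is not Jordan (\cite{CPS14}), while the
symplectomorphism group of a compact symplectic manifold is nilpotently Jordan
of class at most two (\cite{MR18}).

We know of two earlier proofs of Theorem~\ref{main}, both by A.~Guld. The one in
\cite{Gu19} is the closest to ours. It rests on a theorem about finite
semilinear groups which act on the field through a nilpotent group and whose
subgroups have boundedly many generators. That theorem is proved by a
calculation with iterated commutators. Its hypothesis on generators is verified
geometrically, using the fixed point theorem, and rationally connected varieties
are covered by quoting \cite{PS16}. The proof in \cite{Gu20} reaches class two
by carrying out the lifting argument of \cite{PS16} in a relative setting.

None of these steps occurs below. The substantial results we quote are Jordan's
theorem, the maximal rationally connected (MRC) fibration, the Jordan property
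for non-uniruled varieties, equivariant resolution and MMP, and the boundedness
of Fano varieties. Both earlier proofs use all of them as well.

The idea of the proof is the following. Let a finite group $G$ act semilinearly
on an $n$ dimensional vector space over a complex function field. Let $N$ be the
subgroup acting linearly, and suppose that it acts faithfully. We ignore the
structure of $G/N$ altogether and look at $[G,N]$. Its elements have determinant
one, since $G$ fixes the roots of unity. After we pass to a subgroup of bounded
index, this observation and Jordan's theorem bound the order of $[G,N]$. Hence
the centralizer of $N$ has index bounded in terms of $n$ alone
(Theorem~\ref{central}). Now let $G\leq\Bir(X)$. As in \cite{Gu19}, the MMP
breaks the MRC fibration of $X$ into Fano fibrations, and each of these gives a
semilinear representation of bounded dimension. Intersecting the resulting
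centralizers produces a central series, and Theorem~\ref{main} follows.

Two further ingredients are borrowed. The permutation action on eigenspaces in
Section~\ref{gp} is used in \cite{Gu19}, and for conic bundles it goes back to
Lemma~5.2 of \cite{Se09}. The count in Lemma~\ref{count} appears in the proof of
Lemma~2.8 of \cite{PS14}, where it is credited to A.~Klyachko. Also, bounding
the order of a scalar commutator by its determinant is a classical device in the
theory of projective representations.

Section~\ref{P} contains two elementary lemmas on groups and recalls the MRC
fibration. In Section~\ref{FGV} we obtain the semilinear representations, and in
Section~\ref{gp} we carry out the determinant argument. Theorem~\ref{main} is
proved in Section~\ref{PMT}. Section~\ref{CT}, which is not needed for
Theorem~\ref{main}, proves Theorem~\ref{two}.

\section{Preliminaries}
\label{P}

\subsection{Finite groups}
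We write $[g,a]=gag^{-1}a^{-1}$. A group $H$ is nilpotent of class at most $c$
if it has a \emph{central series} of length $c$, that is, a chain of normal
subgroups $1=M_0\leq\dots\leq M_c=H$ with $[H,M_i]\leq M_{i-1}$ for
$1\leq i\leq c$.

\begin{lem}
\label{count}
Let $N$ be a normal subgroup of a finite group $G$. If $N$ is generated by $m$
elements, then its centralizer satisfies $|G:\Cent_G(N)|\leq|[G,N]|^m$.
\end{lem}

\begin{proof}
The conjugates of $a\in N$ lie in the coset $[G,N]a$, so $\Cent_G(a)$ has index
at most $|[G,N]|$. Intersect the centralizers of the generators.
\end{proof}

We use Jordan's theorem in the following form.

\begin{lem}
\label{Jor}
For every $n\geq1$ there is a positive integer $J=J(n)$ with the following
property. If $V$ is a vector space of dimension at most $n$ over a field of
characteristic zero and $P\leq\GL(V)$ is finite, then
\begin{enumerate}[(a)]
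\item the $J$-th powers of the elements of $P$ commute with each other,
\item $P$ is generated by $n+J$ elements,
\item if the exponent of $P$ divides $s\geq1$, then $|P|\leq Js^n$.
\end{enumerate}
\end{lem}

\begin{proof}
The matrix entries of the elements of $P$ generate a field which embeds into
$\CC$. By Jordan's theorem (Theorem~36.13 in \cite{CR62}), $P$ has a normal
Abelian subgroup $B$ of index at most a constant $I(n)$. Put $J=I(n)!$. Then $B$
contains all $J$-th powers. Being diagonalizable over $\CC$, it is generated by
$n$ elements. The three claims follow.
\end{proof}

\begin{defn}
Let a finite group $G$ act on a field $K\supseteq\CC$, fixing $\CC$ pointwise. A
\emph{semilinear representation} of $G$ over $K$ is a finite dimensional
$K$-vector space $V$ with an additive $G$-action such that $g(cv)=g(c)g(v)$ for
$g\in G$, $c\in K$ and $v\in V$. Neither action is required to be faithful.
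\end{defn}

Note that the kernel of the action on $K$ acts linearly on $V$.

\subsection{The maximal rationally connected fibration}
Rationally connected varieties are irreducible by definition. A point counts
both as rationally connected and as non-uniruled. For the next theorem see
Section~IV.5 of \cite{Ko96}, in particular Theorem~IV.5.5, and Corollary~1.4 of
\cite{GHS03}.

\begin{thm}
\label{MRC}
A smooth projective complex variety $X$ admits a dominant rational map
$\phi:X\dashrightarrow Z$, the MRC fibration, such that
\begin{itemize}
\item $Z$ is non-uniruled,
\item $\phi$ restricts to a proper morphism with rationally connected fibres
between dense open subsets of $X$ and $Z$,
\item $\phi$ is equivariant with respect to a homomorphism $\Bir(X)\to\Bir(Z)$.
\end{itemize}
\end{thm}

\section{Finite group actions on varieties}
\label{FGV}

\subsection{Jordan property}
The base of the MRC fibration is handled by Theorem~1.8(ii) of \cite{PS14}.

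\begin{thm}[Prokhorov--Shramov]
\label{nu}
If $Z$ is a non-uniruled complex variety, then $\Bir(Z)$ is Jordan.
\end{thm}

\subsection{Smooth regularization}
\label{reg}
Let $G$ be a finite group. By a \emph{$G$-fibration} we mean a surjective
$G$-equivariant morphism $Y\to Z$ with rationally connected general fibres,
where $Y$ and $Z$ are smooth projective complex varieties with regular, not
necessarily faithful, $G$-actions.

If $G\leq\Bir(X)$, then the MRC fibration $\phi:X\dashrightarrow Z$ is
$G$-equivariantly birational to a $G$-fibration. Indeed, $X$ and $Z$ have smooth
projective models $X'$ and $Z'$ on which $G$ acts regularly
(Lemma-Definition~3.1 in \cite{PS14}). Take an equivariant resolution of the
closure of the graph of $\phi$ in $X'\times Z'$ and project it to $Z'$. The
general fibres of this morphism are smooth and birational to those of $\phi$,
hence rationally connected.

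\subsection{Minimal Model Program and boundedness of Fano varieties}
If $Y\to Z$ is a $G$-fibration of positive relative dimension, then its general
fibre is uniruled, so $K_Y$ is not pseudo-effective over $Z$. The equivariant
form of Corollary~1.3.3 of \cite{BCHM10} (see Section~2.2 of \cite{KM98} and
Section~2 of \cite{PS16}) therefore yields a Mori fibre space.

\begin{thm}[Birkar--Cascini--Hacon--McKernan]
\label{MMP}
Every $G$-fibration $Y\to Z$ with $\dim Y>\dim Z$ fits into an equivariant
commutative diagram
\[
\xymatrix{
Y\ar@{-->}[r]\ar[rd] & W\ar[r]\ar[d] & B\ar[ld]\\
& Z
}
\]
of normal projective varieties with regular $G$-actions, in which
$Y\dashrightarrow W$ is birational, $W\to B$ is surjective, and the geometric
generic fibre of $W\to B$ is a Fano variety of positive dimension with terminal
singularities.
\end{thm}

Terminal Fano varieties of a given dimension form a bounded family by
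Theorem~1.1 of \cite{Bi21}. We use this in its usual numerical form (compare the
proof of Lemma~4.6 in \cite{PS16}).

\begin{thm}[Birkar]
\label{BAB}
For every $e\geq0$ there is a positive integer $n(e)$ with the following
property. If $F$ is a complex Fano variety of dimension at most $e$ with
terminal singularities, then for some $m\geq1$ the divisor $-mK_F$ is Cartier
and very ample, and $\dim\HH^0(F,-mK_F)\leq n(e)$.
\end{thm}

The next proposition records all that we take from these two theorems. The
construction is the one used in \cite{Gu19}.

\begin{prop}
\label{chain}
Let $X\to Z$ be a $G$-fibration of relative dimension $e$, with $G$ acting
faithfully on $X$. Let $N$ be the kernel of the action on $Z$. There is a chain
\[
1=N_0\leq N_1\leq\dots\leq N_r=N,\qquad r\leq e,
\]
of normal subgroups of $G$ such that for $1\leq i\leq r$
\begin{itemize}
\item $N_i$ is the kernel of the action on $Y_i$ for some $G$-fibration
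$Y_i\to Z$ of relative dimension less than $e$,
\item $G$ has a semilinear representation $V_i$ over $\CC(Y_i)$, of dimension at
most $n(e)$, on which $N_i$ acts with kernel $N_{i-1}$.
\end{itemize}
\end{prop}

\begin{proof}
Put $Y_0=X$. If $Y_{i-1}$ has been constructed and $\dim Y_{i-1}>\dim Z$, apply
Theorem~\ref{MMP} to it to get $W\to B$, and let $Y_i$ be an equivariant
resolution of $B$. A general fibre of $Y_i\to Z$ is smooth and is dominated by a
general fibre of $Y_{i-1}\to Z$, so it is rationally connected. Thus $Y_i\to Z$
is a $G$-fibration, and the kernel $N_i$ of the action on $Y_i$ contains
$N_{i-1}$. The dimension drops at each step, so $\dim Y_r=\dim Z$ for some
$r\leq e$. The general fibre of $Y_r\to Z$ is then a single point. Hence this
morphism is birational and $N_r=N$.

Let $F$ be the generic fibre of the morphism $W\to B$ of the $i$-th step. It is
a variety over $K=\CC(Y_i)$ with function field $\CC(Y_{i-1})$. As an abstract
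field $\overline K$ is isomorphic to $\CC$, so Theorem~\ref{BAB} applies to
$F_{\overline K}$, and its conclusions descend to $F$. With the resulting $m$,
put $V_i=\HH^0(F,-mK_F)$. The group $G$ acts on the morphism $F\to\Spec K$, and
therefore semilinearly on $V_i$, by functoriality of the canonical sheaf. The
closed embedding $F\hookrightarrow\mathbb{P}(V_i^*)$ is equivariant. So an
element of $N_i$ acts trivially on $V_i$ if and only if it acts trivially on
$F$, that is, if and only if it lies in $N_{i-1}$.
\end{proof}

\section{Determinants in the general semilinear group}
\label{gp}

In this section $V$ is a semilinear representation of a finite group $G$ over a
field $K\supseteq\CC$, and $N$ is the kernel of the action of $G$ on $K$.

\begin{thm}
\label{central}
For every $n\geq1$ there is a constant $C(n)$ with the following property. If
$\dim V\leq n$ and $N$ acts faithfully on $V$, then $G$ has a subgroup $H$ of
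index at most $C(n)$ such that $H\cap N$ is central in $H$.
\end{thm}

The proof uses two consequences of the fact that $G$ fixes the roots of unity.

\begin{lem}
\label{roots}
\leavevmode
\begin{enumerate}[(a)]
\item Every element of $[G,N]$ has determinant one on $V$.
\item Let $A\leq N$ be an Abelian normal subgroup of $G$. Then $V$ is the direct
sum of the common eigenspaces of $A$, and $G$ permutes them. If $A$ is central
in $G$, then $G$ preserves each of them.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $g\in G$ and $a\in N$. If $a$ has matrix $M$ in a basis $(v_j)$, then
$gag^{-1}$ has matrix $g(M)$ in the basis $(gv_j)$. Since $\det a$ is a root of
unity, we get $\det(gag^{-1})=g(\det a)=\det a$, and so $\det[g,a]=1$.

(b) As $K\supseteq\CC$, we have $V=\bigoplus V_\chi$, where $A$ acts on $V_\chi$
by the character $\chi:A\to\CC^*$. For $v\in V_\chi$, $g\in G$ and $a\in A$,
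\[
a(gv)=g\bigl(\chi(g^{-1}ag)v\bigr)=\chi(g^{-1}ag)\,gv.
\]
So $gV_\chi$ is the eigenspace of the character $a\mapsto\chi(g^{-1}ag)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{central}]
Let $J=J(n)$, and let $A$ be the subgroup generated by the $J$-th powers of the
elements of $N$. It is normal in $G$, and Abelian by Lemma~\ref{Jor}(a). Hence
$G$ permutes the nonzero eigenspaces of $A$, of which there are at most $n$. The
subgroup $G_1$ preserving each of them has index at most $n!$. Put
$P=G_1\cap N$.

Let $z\in[G_1,P]$, and let $U$ be one of these eigenspaces. As $z^J\in A$, it
acts on $U$ by a scalar $\lambda$. Lemma~\ref{roots}(a), applied to $G_1$ and
$U$, gives
\[
\lambda^{\dim U}=\det(z|_U)^J=1.
\]
Therefore $z^{J\cdot n!}=1$. By Lemma~\ref{Jor}(c), the order of $[G_1,P]$ is at
most $D=J(J\cdot n!)^n$. By Lemma~\ref{Jor}(b) and Lemma~\ref{count}, the group
$H=\Cent_{G_1}(P)$ has index at most $C(n)=n!\,D^{n+J}$ in $G$. Finally,
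$H\cap N$ lies in $P$, so it is central in $H$.
\end{proof}

\section{Proof of the Main Theorem}
\label{PMT}

\begin{proof}[Proof of Theorem \ref{main}]
By Remark~\ref{C} and resolution of singularities, we may take $X$ to be a
smooth projective complex variety. Let $X\dashrightarrow Z$ be its MRC
fibration, and put $e=d-\dim Z$ and $n=n(e)$. By Theorem~\ref{nu} there is a
constant $J_Z$ such that every finite subgroup of $\Bir(Z)$ has an Abelian
subgroup of index at most $J_Z$. These numbers depend only on $X$.

Let $G\leq\Bir(X)$ be finite. Replace the MRC fibration by a $G$-fibration as in
Section~\ref{reg}, and take $N$, $N_i$ and $V_i$ from Proposition~\ref{chain}.
Let $H_0\leq G$ be the preimage of an Abelian subgroup of index at most $J_Z$ in
$G/N\leq\Bir(Z)$. For $1\leq i\leq r$, apply Theorem~\ref{central} to the
representation $V_i$ of $G/N_{i-1}$, and let $H_i\leq G$ be the preimage of the
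resulting subgroup. Then
\[
[H_0,H_0]\leq N_r,\qquad [H_i,H_i\cap N_i]\leq N_{i-1}\quad(1\leq i\leq r).
\]
The group $H=H_0\cap\dots\cap H_r$ has index at most $J_Z\,C(n)^e$ in $G$, and
\begin{equation}
\label{series}
1=H\cap N_0\leq H\cap N_1\leq\dots\leq H\cap N_r\leq H
\end{equation}
is a central series. If $\dim Z>0$, then $H$ has class at most
$r+1\leq e+1\leq d$. If $Z$ is a point, then $N_r=G$, so the last inclusion in
\eqref{series} is an equality and $H$ has class at most $r\leq d$.
\end{proof}

\section{Reducing the class to two}
\label{CT}

To shorten the series \eqref{series}, we extend Lemma~\ref{roots}(a) across a
rationally connected fibration. A.~Duncan and S.~Sharma use Euler
characteristics of line bundles in a similar way to bound the exponent of the
Amitsur subgroup (\cite{DS25}).

\begin{lem}
\label{coh}
Let $Y\to Z$ be a $G$-fibration of relative dimension less than $e$, let $N$ be
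the kernel of the action on $Z$, and let $U$ be a semilinear representation of
$G$ over $\CC(Y)$. If $z\in[G,N]$ acts trivially on $Y$, then
$\det(z|_U)^{e!}=1$.
\end{lem}

\begin{proof}
Replacing $U$ by its top exterior power, we may assume that $\dim U=1$. Then $z$
acts on $U$ by a root of unity $\zeta$. Let $F$ be the generic fibre of
$Y\to Z$. It is a smooth projective variety over $\CC(Z)$ with function field
$\CC(Y)$. Regard $U$ as a constant sheaf on $F$, choose $0\neq u\in U$, and let
$L$ be the double dual of the subsheaf $\sum_{g\in G}\mathcal{O}_F\cdot gu$.
Being reflexive of rank one, $L$ is a line bundle. By construction $G$ acts on
$L$ compatibly with its action on $F$, and $z$ acts as multiplication by
$\zeta$.

Each $\HH^j(F,L^{\otimes k})$ is thus a semilinear representation of $G$ over
$\CC(Z)$ on which $z$ acts by the scalar $\zeta^k$. By Lemma~\ref{roots}(a), $z$
has determinant one on it. The alternating product of these determinants gives
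\[
\zeta^{k\,p(k)}=1,\qquad\text{where } p(k)=\chi(F,L^{\otimes k}).
\]
Hence the order of $\zeta^{e!}$ divides $p(1),\dots,p(e)$. By Riemann--Roch, $p$
is a polynomial of degree less than $e$, so
\[
\sum_{k=0}^{e}(-1)^k\binom{e}{k}p(k)=0.
\]
Therefore the order of $\zeta^{e!}$ also divides $p(0)=\chi(F,\mathcal{O}_F)$.
By generic flatness this number can be computed on a general closed fibre. It
equals $1$, because the structure sheaf of a smooth projective rationally
connected complex variety has no higher cohomology (Corollary~4.18 in
\cite{De01}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Keep the notation of Section~\ref{PMT}. Replace $G$ by $H$, and $N$ and the
$N_i$ by their intersections with $H$. Now $G/N$ is Abelian and $N_i/N_{i-1}$ is
central in $G/N_{i-1}$. In particular $N_i/N_{i-1}$ is a finite diagonalizable
subgroup of $\GL(V_i)$, so it is generated by $n$ elements. Hence $N$ is
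generated by $ne$ elements.

Let $U\subseteq V_i$ be a nonzero common eigenspace of $N_i$. It is
$G$-invariant by Lemma~\ref{roots}(b). An element of $[G,N]\cap N_i$ acts on $U$
by a scalar $\lambda$, and $\lambda^{e!\dim U}=1$ by Lemma~\ref{coh} applied to
$Y_i\to Z$. Thus the image of $[G,N]\cap N_i$ in $\GL(V_i)$ has at most
$(e!\,n!)^n$ elements, and the kernel is $[G,N]\cap N_{i-1}$. Multiplying over
$i$, we obtain
\[
|[G,N]|\leq(e!\,n!)^{ne}.
\]
By Lemma~\ref{count}, the index of $\Cent_G(N)$ in $G$ is bounded in terms of
$e$. The commutator subgroup of $\Cent_G(N)$ lies in $N$, so it is central in
$\Cent_G(N)$. Hence $\Cent_G(N)$ has class at most two.
\end{proof}

\begin{rem}
If $X$ is rationally connected, then $Z$ is a point and $N=G$. In this case
$\Cent_G(N)$ is Abelian and all the constants depend only on $\dim X$. So the
argument also reproves, without a fixed point theorem, the uniform Jordan
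property of rationally connected varieties (Theorem~1.8 in \cite{PS16}).
\end{rem}

\end{document}
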